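# A sharp, universal line for vortex formation in quasi-two-dimensional magnetic dots

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study ground states of a disk of classical Heisenberg spins, of diameter $L$, with exchange $J$ and dipolar coupling $D$. Simulations have suggested a vortex formation line $D_c=D_0+1/[A(1+BL^2)]$, with constants fitted separately for each lattice. We prove that for large $L$ the transition is sharp and that the lines of the square, triangular and honeycomb lattices, with one or two layers, collapse onto one curve, $D_c=(qJ/4\pi\rho)\,\lambda_c(L)/L$. Here $q$ is the in-plane coordination number and $\rho$ the number of spins per unit area. The function $\lambda_c$ is defined by a lattice-independent variational problem and lies asymptotically between $\frac18\ln L\ln\ln L$ and $\frac14\ln L\ln\ln L$, so there is no plateau $D_0$. Just above the line the ground state is a single centered vortex with an out-of-plane core, also on the triangular lattice. We further prove that cutting off the dipolar sum at any fixed fraction of the diameter removes this vortex phase.

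## I. INTRODUCTION

A magnetic vortex stores information in its sense of circulation and in the polarity of its core. To use a dot as a memory element, one needs to know when the vortex is its ground state. Exchange favors parallel spins, while the dipolar interaction favors closed flux lines tangent to the edge.

Rocha *et al.* [1] mapped this competition by simulated annealing for $L\le 90$. They found a capacitorlike state at weak coupling and a vortex at stronger coupling, and fitted the border with the empirical formula above. They saw no out-of-plane core on the triangular lattice, and judged a dipolar cut-off acceptable when both the dot and the cut-off radius are large.

Analytical estimates of the border compare a vortex ansatz with a uniformly magnetized disk [2–4]. Scaling relations between diagrams have been studied in a similar way [5], and cut-off effects have been examined numerically for dipolar arrays [6]. Such comparisons do not identify the ground state, because a dot without a vortex can close its flux by forming Néel walls.

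Rigorous work has concerned continuum films. Kohn and Slastikov [7] derived an effective edge anisotropy. DeSimone, Knüpfer and Otto [8] and Ignat and Otto [9] bounded wall energies by following curves perpendicular to the magnetization. Ignat and Knüpfer [10] computed the cost of replacing the vortex of a disk by a 360° wall. Ignat and Otto [11] compared vortices with walls and approximated nearly planar fields by planar ones. We use all these ideas. Balancing the wall and vortex energies of Refs. 10 and 11 already suggests the order of magnitude of $D_c$.

Here we minimize over all spin configurations of the lattice dot, including its ragged edge. The new results are the sharpness of the line, its exact dependence on the lattice, explicit bounds on its prefactor, and its instability under a cut-off. Section II defines the model, Sec. III states and proves the results, and Sec. IV gives their limits.

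## II. MODEL

Take a square, triangular or honeycomb (hexagonal) lattice with bond length one. We allow $z=1$ layer, or $z=2$ identical layers stacked directly at unit distance. The dot consists of the sites whose in-plane position satisfies $|x_i|<R=L/2$, the center being arbitrary. Unit spins interact through

$$
H=-J\sum_{\langle ij\rangle}\vec S_i\cdot\vec S_j+D\sum_{i\ne j}\vec S_i\cdot T_{ij}\vec S_j,\qquad T_{ij}=\frac{I-3\hat r_{ij}\otimes\hat r_{ij}}{r_{ij}^3}.\tag{1}
$$

The second sum is over ordered pairs and has no cut-off unless stated. The density $\rho$ counts all layers. For slowly varying spins, $\sum_{\langle ij\rangle}|\vec S_i-\vec S_j|^2\simeq K\int|\nabla\vec S|^2$ with $K=q\rho/4$. With $s_i=S_i^z$, define

$$
\lambda=\frac{2\pi\rho^2DR}{JK}=\frac{4\pi\rho}{q}\frac{DL}{J},\qquad X=\frac1K\sum_{\langle ij\rangle}|\vec S_i-\vec S_j|^2,\qquad Y=\frac\lambda R\sum_i s_i^2 .
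$$

We work throughout in the window

$$
1\le\lambda\le(\ln L)^{3/2},\tag{2}
$$

which will be seen to contain the transition. Limits refer to $L\to\infty$, and $c,C$ are positive constants independent of $L$ and $\lambda$.

We turn the spins into a field $m$ on the unit disk $B$. Interpolate each layer linearly on triangles, using half squares for the square lattice and the triangles of one sublattice for the honeycomb. Average over the layers, and let $m(x)$ be the value at $(R-5)x$. Write $m=(u,m_3)$, with $u$ the in-plane part. The vorticity is $\omega=\det\nabla u$. A vortex at $b$ contributes $\pi\delta_b$ to it.

Let $\|\cdot\|$ be the $L^2$ norm, $\oint$ the integral over $\partial B$, and $e_r,e_\theta$ the polar unit vectors. Then $|m|\le1$ and

$$
\|\nabla m\|^2\le X.\tag{3}
$$

For the square and triangular lattices this follows by adding the energies of the triangles. For the honeycomb one first uses $\sum_k|\vec S_0-\vec S_k|^2\ge\frac13\sum_{k<l}|\vec S_k-\vec S_l|^2$, where $k,l$ run over the three neighbors of a site.

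For an in-plane field $v$ on $B$, extended by zero, put $G_t=-\mathrm{Hess}\,(t^2+|x|^2)^{-1/2}$ and

$$
N_t(v)=\frac1{2\pi}\iint v(x)\cdot G_t(x-y)v(y)=\int e^{-t|k|}\frac{|k\cdot\hat v|^2}{|k|}\frac{d^2k}{(2\pi)^2}.\tag{4}
$$

The form $N=N_{1/R}$ is the magnetostatic energy, smoothed at the lattice scale. Its square root is a seminorm, and it vanishes on divergence-free fields tangent to the edge. The lowest continuum energy without a vortex is

$$
W(\lambda)=\inf_{\phi\in H^1(B)}\Big[\tfrac12\|\nabla\phi\|^2+\lambda N(e^{i\phi})\Big],\tag{5}
$$

where we identify $\mathbb R^2$ with $\mathbb C$. This function is continuous and nondecreasing. It depends on $L$, but not on the lattice.

## III. RESULTS AND DISCUSSION

### A. The transition line

Let $\lambda_c(L)$ be the smallest solution of $W(\lambda)=\frac\pi2\ln L$, and set

$$
D_c=\frac{qJ}{4\pi\rho}\,\frac{\lambda_c(L)}{L}.\tag{6}
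$$

**Theorem 1.** *The solution exists for large $L$, and*

$$
\tfrac18-o(1)\le\frac{\lambda_c(L)}{\ln L\,\ln\ln L}\le\tfrac14+o(1).\tag{7}
$$

*Fix $\eta>0$ and take any sequence of ground states in the window (2).*

*(a) If $D\le(1-\eta)D_c$, then $\omega\to0$ as a distribution on $B$. If also $\lambda\ge\ln L$, the mean magnetization tends to zero.*

*(b) If $D\ge(1+\eta)D_c$, then $\omega\to\pi\delta_0$ and $\min_\pm\|m\mp e_\theta\|\to0$. Moreover $\liminf\max_i|S_i^z|\ge1/\sqrt2$.*

Thus the relative width of the transition vanishes, and the ratios between different lattices have the exact limits in Table I. A second layer halves the critical coupling. Vortex ground states occur at couplings tending to zero, so a fit with $D_0>0$ cannot be extrapolated to large dots. By (a), the state that the vortex replaces has already lost the net moment of a capacitor.

TABLE I. Asymptotic position of the line relative to the square monolayer.

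| Lattice | $q$ | $\rho$ | $D_c/D_c^{\rm square}$ |
|---|---|---|---|
| Square | 4 | $1$ | $1$ |
| Triangular | 6 | $2/\sqrt3$ | $3\sqrt3/4$ |
| Honeycomb, $z=1$ | 3 | $4/(3\sqrt3)$ | $9\sqrt3/16$ |
| Honeycomb, $z=2$ | 3 | $8/(3\sqrt3)$ | $9\sqrt3/32$ |

**Theorem 2.** *Keep only pairs with $r_{ij}\le fL$ in the dipolar sum.*

*(a) If $(1-f)^{5/2}\ln\ln L\to0$, both parts of Theorem 1 remain true for $1\le\lambda\le2\lambda_c$.*

*(b) If $f\in(0,1)$ is fixed, no sequence of ground states in the window (2) satisfies both $\omega\to\pi\delta_0$ and $\min_\pm\|m\mp e_\theta\|\to0$.*

Even a cut-off at 99% of the diameter therefore destroys the circular vortex in sufficiently large dots.

### B. The magnetostatic energy

For an even, symmetric matrix kernel $G$ we repeatedly use

$$
\iint v(x)\cdot G\,v(y)=\int v(x)\cdot\Big(\int G\,dy\Big)v(x)\,dx-\frac12\iint[v(x)-v(y)]\cdot G\,[v(x)-v(y)],\tag{8}
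$$

and its analog for sums, as in Ref. 3. Write $\Delta_hv=v(\cdot+h)-v$.

**Lemma 1.** *(a) $N(v)\le R\|v\|^2$.*

*(b) If $\|\Delta_hv\|^2\le\mu|h|$ for all $h$, then $N(v)\le C\mu\ln R$. For $v\in H^1(B)$ one may take $\mu=C\|v\|\|v\|_{H^1}$.*

*(c) If $|v|\le1$, then $\ln R\oint(v\cdot e_r)^2\le2\pi N(v)+CR^{-1/4}(1+\|\nabla v\|^2)$.*

*Proof.* Part (a) follows from Eq. (4). For (b), use Eq. (8) on the whole plane, where $\int G_t=0$ and $|G_t(h)|\le C(t+|h|)^{-3}$. Note that $\|\Delta_hv\|$ is constant for $|h|\ge2$. For $v\in H^1(B)$, pairs of points inside $B$ contribute at most $2\|v\|\,|h|\,\|\nabla v\|$ to $\|\Delta_hv\|^2$. The remaining collar contributes at most $C|h|\,\|v\|\|v\|_{H^1}$ by the trace inequality.

For (c), put $a=1/R$ and $t=\sqrt a$, and apply Eq. (8) on $B$ to $G=G_a-G_t$. Since $|G(h)|\le C\min(|h|^{-3},t^2|h|^{-5})$, the last term is $O(t\|\nabla v\|^2)$.

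Let $x$ be at distance $d$ from the edge. Integrating $G(x-y)$ over the tangent half plane, instead of $B$, gives $\beta(d)\,e_r\otimes e_r$ with

$$
\beta(d)=\frac{2d}{a^2+d^2}-\frac{2d}{t^2+d^2}\ge0,\qquad\int_0^\infty\beta=\ln R .
$$

The part of the half plane outside $B$ and within distance $r$ of $x$ has area at most $Cr^3$, and is empty for $r<d$. Summing over dyadic $r$ and integrating over $x$, the replacement causes an error $C\sum_r r\min(1,t^2/r^2)\le Ct$. Finally, for $d\le\frac12$,

$$
\int_0^{2\pi}|v((1-d)e_r)-v(e_r)|\,d\theta\le C\sqrt d\,\|\nabla v\|.\tag{9}
$$

Since $\int\beta\sqrt d\le C\sqrt t$, replacing $v$ by its edge value causes an error $C\sqrt t(1+\|\nabla v\|)$. The claim follows from $N_t\ge0$. ∎

Call two bounded fields *close* if $\|v-v'\|\le(\ln R)^{-10}$ and both have squared gradient norm $O(\ln R)$. By (b), their values of $\sqrt{\lambda N}$ differ by $O((\ln R)^{-3})$. Their vorticities have the same limits, because the difference is $\frac12\mathrm{curl}[(v-v')\wedge\nabla(v+v')]$.

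### C. From the lattice to the continuum

**Lemma 2.** *There is a spin-independent $H_0$ such that $\mathcal E=(H-H_0)/JK$ satisfies, uniformly over all configurations,*

$$
\begin{aligned}
\mathcal E&\ge(1-o(1))\big[\tfrac12X+\lambda N(u)\big]+cY-o(\ln L),\\
\mathcal E&\le(1+o(1))\big[\tfrac12X+\lambda N(u)\big]+CY+o(\ln L).
\end{aligned}
$$

*Proof.* The exchange term gives $X/2$ plus a constant. We treat the dipolar sum in lattice units.

*Cells.* Let $d_i=R-|x_i|$, and call $i$ an edge site if $d_i\le5$. In each layer, let $C_i$ be the set of points of the disk whose nearest site of the dot is $i$. Except at edge sites, it has area $z/\rho$. Let $\bar u$ be the layer average of the in-plane spins, taken constant on cells and rescaled to $B$.

Every edge site has a neighbor closer to the center by at least $1/3$. Hence two sites at distance at most $r$ are joined by $O(r)$ bonds of the dot lying near the segment between them. Each bond serves $O(r^3)$ such pairs, so

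$$
\sum_{r_{ij}\le r}|\vec S_i-\vec S_j|^2\le Cr^4X.\tag{10}
$$

In particular $\|\bar u-u\|^2\le CX/R^2$, and Lemma 1(a) gives

$$
N(\bar u)=(1+O(R^{-1/2}))N(u)+O(R^{-1/2}X).
$$

Let $t_{ij}$ be the $zz$ entry of $T_{ij}$, and $T'_{ij}$ the matrix with that entry deleted, with $T_{ii}=0$. Padding $G_1$ with zeros, define

$$
A_{ij}=T'_{ij}-(\rho/z)^2\int_{C_i}\int_{C_j}G_1(x-y).
$$

The dipolar sum is then exactly

$$
2\pi\rho^2R\,N(\bar u)+\sum_{i,j}\vec S_i\cdot A_{ij}\vec S_j+\sum_{i,j}t_{ij}s_is_j .\tag{11}
$$

*Second term.* Always $|A_{ij}|\le C(1+r_{ij})^{-3}$. By Taylor expansion the exponent improves to $-4$ unless $i$ or $j$ is an edge site.

On the infinite lattice, rotational symmetry and $\mathrm{tr}\,T_{ij}=0$ give $\sum_jT_{ij}=\mathrm{diag}(-Z/2,-Z/2,Z)$. Clearly $Z>0$ for one layer. For two layers, a site at lateral offset $x$ in the other layer contributes $(|x|^2-2)/(|x|^2+1)^{5/2}$, so $Z\ge q(1-2^{-5/2})-2>0$. Since $\int G_1=0$, the row sums in the dot are

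$$
\sum_jA_{ij}=\mathrm{diag}(-Z/2,-Z/2,0)+\beta_i,\qquad|\beta_i|\le C(1+d_i)^{-2}.
$$

Apply Eq. (8). By Eq. (10), pairs without an edge site contribute $O(X\ln R)$ to its last term. The other pairs with $r_{ij}\sim r$ contribute $O(\min(rX,R/r))$, which sums to $O(\sqrt{RX})$ over dyadic $r$.

Next, $\vec S_i\cdot\beta_i\vec S_i$ differs from the spin-independent number $e_\theta\cdot\beta_ie_\theta$ by at most $C|\beta_i|(|\vec S_i\cdot e_r|+|s_i|)$. So the second term of (11) equals

$$
\text{const}+\frac Z2\sum_is_i^2+O\big(\Sigma+\sqrt R(1+X)\big),\qquad\Sigma=\sum_i\frac{|\vec S_i\cdot e_r|+|s_i|}{(1+d_i)^2}.
$$

*Third term.* It is at most $C\sum s_i^2$. For a lower bound, split it at a large fixed distance $r_0$. The far part is $O(r_0^{-1}\sum s_i^2)$. By Eqs. (8) and (10), the near part is $\sum_is_i^2\sum_{r_{ij}\le r_0}t_{ij}+O(X)$, and the inner sum is at least $Z-C/r_0$ when $d_i>r_0$. Hence the third term is at least $-C(\Sigma+X)$.

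*Edge.* Replace $\vec S_i$ by $m$ on its cell and use Eq. (9). This gives

$$
\Sigma\le CR\oint(|u\cdot e_r|+|m_3|)+C\sqrt R(1+X).
$$

All terms are to be multiplied by $D/JK=\lambda/(2\pi\rho^2R)$. We have $\|m_3\|^2\le C(X+Y)/R$, so the trace inequality gives $\oint|m_3|\le CR^{-1/4}(1+X+Y)$. By Lemma 1(c) and Eq. (2),

$$
\lambda\oint|u\cdot e_r|\le C(\ln R)^{-1/4}\lambda N(u)+C(\ln R)^{3/4}+C\lambda R^{-1/8}(1+X).
$$

Collecting terms proves the lemma. ∎

Two trial states bound the ground-state energy. In both we set $\vec S_i=M(x_i/R)$ for a smooth unit field $M$. The interpolant is close to $M$, and a Riemann sum gives $X\le\|\nabla M\|^2+o(1)$.

The first is $M=(\sin\vartheta\,e_\theta,\cos\vartheta)$, where $\vartheta$ is a fixed smooth function of $r\sqrt{\lambda R}$ rising from $0$ to $\pi/2$ on $[0,1]$. Its in-plane part has $N=0$, while $Y=O(1)$ and $\|\nabla M\|^2=\pi\ln(\lambda R)+O(1)$.

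The second is used when $W\le C\ln L$. Take a near minimizer of Eq. (5), mollify it at scale $\delta=R^{-1/4}$, and evaluate it at $(1-\delta)x$. This does not increase $\|\nabla\phi\|$ and yields a close field. The first and second derivatives of the new phase are $O(\delta^{-1}\sqrt{\ln R})$ and $O(\delta^{-2}\sqrt{\ln R})$, which justifies the Riemann sum. Here $Y=0$.

Together, these states give

$$
\min\mathcal E\le\min\{\tfrac\pi2\ln L,\;W(\lambda)\}+o(\ln L).\tag{12}
$$

### D. Locating the cores

Put $E_\epsilon(v)=\int_B[\frac12|\nabla v|^2+(1-|v|^2)^2/4\epsilon^2]$. We use two results of Sandier and Serfaty (Ref. 12, Theorems 4.1 and 4.2).

(i) Let $\epsilon$ be small, $E_\epsilon(v)\le\epsilon^{-1/2}$ and $C\epsilon^{1/4}<r<1$. The set where $|x|<1-\epsilon$ and $||v|-1|\ge\epsilon^{1/8}$ is covered by finitely many disjoint closed disks whose radii sum to $r$. Let $Q$ be the sum of the absolute winding numbers of the disks contained in $|x|<1-\epsilon$. Then $Q\le CE_\epsilon/|\ln\epsilon|$ and, if $Q\neq0$, $E_\epsilon\ge\pi Q[\ln(r/Q\epsilon)-C]$.

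(ii) Such a family can be grown into nested families of disjoint closed disks with total radius $e^tr$. Except at finitely many merging times, each disk is simply dilated about its center.

**Lemma 3.** *Let $v$ be Lipschitz, $|v|\le1$, $R^{-1}\le\epsilon\le R^{-1/3}$ and $E_\epsilon(v)\le C\ln R$. There are a bounded integer $Q\ge0$ and a Lipschitz field $\tilde v$, close to $v$, with $|\tilde v|\le1$ and*

$$
E_\epsilon(v)\ge\pi Q\ln(1/\epsilon)-o(\ln R),\qquad\|\nabla\tilde v\|^2\le\|\nabla v\|^2+o(\ln R).
$$

*The field $\tilde v$ has unit length outside some disjoint disks ("cores") of radius $O(e^{-\sqrt{\ln R}})$. Their winding numbers $Q_j$ are nonzero and $\sum|Q_j|\le Q$. If $b_j$ are their centers, $\det\nabla v-\pi\sum Q_j\delta_{b_j}\to0$.*

*Proof.* Let $\tau=\sqrt{\ln R}$ and apply (i) with $r=e^{-2\tau}$. This gives the first inequality. Grow the disks for $0\le t\le\tau$. In polar coordinates,

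$$
\int_0^\tau dt\sum_jr_j\int_{B\cap\partial B_j}|\nabla v|^2\le\|\nabla v\|^2 .
$$

So at some time the sum is $O(\sqrt{\ln R})$. Choose $r_*\in[1-4e^{-\tau},1-e^{-\tau}]$ such that the circle $|x|=r_*$ meets no disk.

Inside this circle and outside the disks, replace $v$ by $v/|v|$. This multiplies its gradient by at most $1+o(1)$. Fill each disk of winding number zero by extending the phase minus its mean linearly in the radius. Fill the other disks by extending $v/|v|$ itself linearly in the radius. Each filling costs at most $Cr_j\int_{\partial B_j}|\nabla v|^2$.

Dilating the circle to $\partial B$ gives $\tilde v$, with $\|\tilde v-v\|\le Ce^{-\tau}\sqrt{\ln R}$. Its vorticity vanishes outside the cores, integrates to $\pi Q_j$ over each, and has total variation $O(\ln R)$. This proves the last claim. ∎

### E. The cost of avoiding a vortex

In this subsection $\ln R\le\lambda\le(\ln L)^{3/2}$. The next lemma adapts the interpolation inequality of Refs. 8 and 9.

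**Lemma 4.** *Let $v$ be Lipschitz with $|v|\le1$, $\|\nabla v\|^2\le C\lambda$ and $\nu:=N(v)\ln\lambda\le C$. Then $\oint|v\cdot e_r|\to0$. Let $\zeta:\mathbb R^2\to[0,1]$ vanish for $|x|>2$ and be locally Lipschitz, with a fixed constant, off a finite union $\Gamma$ of $C^1$ arcs of total length $p$. Then, uniformly in $\zeta$,*

$$
\Big|\int_B\zeta\,\nabla\cdot v\Big|\le\sqrt{\nu p/\pi}+o(1)\sqrt{1+p}.\tag{13}
$$

*Proof.* The first claim is Lemma 1(c). The points $x$ for which $[x,x+h]$ meets $\Gamma$ fill an area at most $\int_\Gamma|h\cdot n|$, where $n$ is the normal. Therefore

$$
\|\Delta_h\zeta\|^2\le\int_\Gamma|h\cdot n|+C\min(|h|^2,1),
$$

and also $\|\Delta_h\zeta\|^2\le C$.

Put $\delta=1/(\lambda\ln\lambda)$ and $\zeta_\delta=\Pi_\delta*\zeta$. The kernel $\Pi_\delta=\delta/[2\pi(\delta^2+|h|^2)^{3/2}]$ has Fourier transform $e^{-\delta|k|}$. Then $\|\zeta-\zeta_\delta\|^2\le C\delta(1+p)$, so replacing $\zeta$ by $\zeta_\delta$ causes an error $o(1)\sqrt{1+p}$. Integrate by parts. The edge term tends to zero, and

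$$
\Big|\int v\cdot\nabla\zeta_\delta\Big|^2\le N_\delta(v)\int|k|e^{-\delta|k|}|\hat\zeta|^2\frac{d^2k}{(2\pi)^2}.\tag{14}
$$

Here $N_\delta\le N$. The last integral equals $\frac12\int\partial_\delta\Pi_\delta\,\|\Delta_h\zeta\|^2dh$, which is at most

$$
\frac1{4\pi}\int\frac{\|\Delta_h\zeta\|^2\,dh}{(\delta^2+|h|^2)^{3/2}}\le\frac p\pi\ln\frac1\delta+C(1+p).
$$

We used $\int_0^{2\pi}|\cos\theta|\,d\theta=4$. Since $\ln(1/\delta)\sim\ln\lambda$, Eq. (13) follows. ∎

**Lemma 5.** *We have $W(\lambda)\le(4\pi+o(1))\lambda/\ln\lambda$. Every smooth $\phi$ for which the bracket in Eq. (5) is at most $20\lambda/\ln\lambda$ satisfies $N(e^{i\phi})\ge(2\pi-o(1))/\ln\lambda$.*

*Proof of the lower bound.* Let $v=e^{i\phi}$ and $v^\perp=iv$. The flow $\dot x=v^\perp$ has no zeros, hence no closed orbits. By the Poincaré–Bendixson theorem, the orbit through the center reaches the edge in both directions. Its length is $\ell\ge2$, and it cuts $B$ in two parts. For either part $A$,

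$$
\Big|\int_A\nabla\cdot v\Big|=\ell+o(1).
$$

Take $\zeta=1_A$ in $B$, and continue it along radii so that it falls linearly to zero at $|x|=1+\eta$. It jumps only along curves of total length $p=\ell+2\eta$. Equation (13) gives

$$
\sqrt{\nu/\pi}\ge\frac{\ell}{\sqrt{\ell+2\eta}}-o(1)\ge\frac{2}{\sqrt{2+2\eta}}-o(1).
$$

Now let $\eta\to0$.

*Proof of the upper bound.* We place a 360° wall on a radius, as in Ref. 10, and taper its ends. With $\xi=x_1+ix_2$, use the conformal coordinates $\xi/(1-\xi)=e^{\sigma+i\alpha}$, $|\alpha|\le\pi$. The radius $(0,1)$ is $\alpha=0$.

Fix a smooth increasing $\gamma$ from $[0,1]$ onto $[0,\pi]$ with $\int_0^1|(\cos\gamma)'|^2\le4+\eta$. Set $\alpha_1=1/\ln\lambda$, $\alpha_0=(\ln\lambda)/\lambda$ and

$$
g(\alpha)=\mathrm{sgn}(\alpha)\,\gamma(y),\qquad y=\frac{\ln(\alpha_1/|\alpha|)}{\ln(\alpha_1/\alpha_0)}\ \text{ clipped to }[0,1].
$$

With $0<\theta<2\pi$, the phase $\phi_0=\theta+\pi/2+g$ is bounded and continuous except at $\xi=0,1$. Writing $w=1-\cos g$,

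$$
e^{i\phi_0}=e_\theta-we_2+v',\qquad v'=-w(e_\theta-e_2)-\sin g\;e_r .
$$

The field $e_\theta$ carries no charge, and the other two terms are supported in the lens $|\alpha|\le\alpha_1$.

The energy $N(we_2)$ is at most $\|w\|^2_{\dot H^{1/2}}$, hence at most the Dirichlet integral of any extension of $w$ to a half space. Extend $w$ by rotation about the $x_1$ axis. Since $x_2=\sin\alpha/[2(\cosh\sigma+\cos\alpha)]$, we have $\int x_2\,d\sigma=\alpha$. Thus

$$
N(we_2)\le\pi\int_{x_2>0}x_2|\nabla w|^2=\pi\int\alpha\,w'(\alpha)^2d\alpha\le\frac{(4+\eta)\pi}{\ln(\alpha_1/\alpha_0)},
$$

and $\ln(\alpha_1/\alpha_0)\sim\ln\lambda$.

In the lens we have $|e_\theta-e_2|\le|\alpha|$, $|\alpha g'|\le C$, $|\nabla\alpha|=1/(|\xi||1-\xi|)$ and $\partial_r\alpha=\sin\alpha/|1-\xi|$. These give $|\nabla\cdot v'|\le C|\nabla\alpha|$. The Hardy–Littlewood–Sobolev inequality then yields

$$
N(v')\le C\|\nabla\cdot v'\|_{L^{4/3}}^2\le C\alpha_1^{3/2}=o(1/\ln\lambda).
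$$

Finally, multiply $\phi_0$ by a smooth function that vanishes within $\lambda^{-2}$ of $\xi=0,1$ and equals one beyond twice that distance. The change in $e^{i\phi_0}$ is bounded and has total variation $O(\lambda^{-2})$. By Lemma 1(b), its energy $N$ is $O(\lambda^{-2}\ln R)=O(1/\lambda)$. By conformal invariance, the new phase satisfies

$$
\|\nabla\phi\|^2\le C\ln\lambda\,\Big(1+\int g'^2d\alpha\Big)\le C\lambda/\ln^2\lambda .
$$

Letting $\eta\to0$ completes the proof. ∎

### F. Proof of Theorem 1

*Position and width of the line.* Smooth phases suffice in Eq. (5). Lemma 5 therefore places $W(\lambda)\ln\lambda/\lambda$ between $2\pi-o(1)$ and $4\pi+o(1)$. Hence $\lambda_c$ exists and obeys Eq. (7).

Using a near minimizer at $\lambda_2$ as a trial phase at $\lambda_1<\lambda_2$ gives

$$
W(\lambda_2)-W(\lambda_1)\ge(2\pi-o(1))\,\frac{\lambda_2-\lambda_1}{\ln\lambda_2}.
$$

It follows that, for small $\eta$,

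$$
W((1-\eta)\lambda_c)\le(\tfrac\pi2-c\eta)\ln L,\qquad W((1+\eta)\lambda_c)\ge(\tfrac\pi2+c\eta)\ln L.\tag{15}
$$

*The two alternatives.* Consider any state with $\mathcal E\le C\ln L$. By Lemma 2, $X+Y+\lambda N(u)\le C\ln L$. From the interpolation,

$$
\int_B(1-|u|^2)\le CR^{-2}\Big(X+\sum_is_i^2\Big)\le\frac{C\ln R}{R}.\tag{16}
$$

With $\epsilon=R^{-1/2}\ln R$, Eq. (3) then gives $E_\epsilon(u)\le X/2+o(1)$. Lemmas 2 and 3 imply

$$
\mathcal E\ge\tfrac\pi2Q\ln L+\lambda N(\tilde u)-o(\ln L).\tag{17}
$$

If $\tilde u$ has no core, it has a single-valued phase, and therefore

$$
\mathcal E\ge W(\lambda)-o(\ln L).\tag{18}
$$

*Part (a).* Equations (12), (15) and (17) force $Q=0$, so $\omega\to0$. If $\lambda\ge\ln L$, then Eq. (12) and Lemma 5 give $N(u)\to0$. Apply Eq. (14) with $\delta=1/R$ to a fixed smooth, compactly supported $\zeta$ equal to $x_k$ near $\bar B$. This gives $\int u_k\to0$. Also $\|m_3\|\to0$.

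*Part (b): one core.* Equations (12), (15) and (18) force a core. By Eq. (17) there is exactly one, with winding number $\pm1$, and $\lambda N(\tilde u)=o(\ln L)$. Since $\lambda\ge\lambda_c$, Lemma 4 applies to $v=\tilde u$ with $\nu\to0$. It suffices to argue along subsequences, so let the core converge to $b\in\bar B$. We now adapt the method of characteristics for zero-energy states [9].

Define the flux through a curve as $\int v^\perp\cdot dx$. By Eq. (13), the flux around any subdomain of perimeter $p$ is $o(1)\sqrt{1+p}$. Let $\psi_L(x)$ be the flux through $[0,x]$. Using triangles, the flux through any segment $[x,y]$ is $\psi_L(y)-\psi_L(x)+o(1)$. So a subsequence of $\psi_L$ converges uniformly to a 1-Lipschitz function $\psi$. Using sectors and $\oint|v\cdot e_r|\to0$, we see that $\psi$ is constant on $\partial B$. Subtract this constant.

Take a closed disk in $B\setminus\{b\}$ and an orbit of $v^\perp$ through its interior. The orbit leaves the disk in both directions, at points $x$ and $y$, and its flux between them equals its length $\ell$. Apply the flux bound to one side of this arc, and to the circular segment cut off by $[x,y]$. We obtain

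$$
\ell=\psi(y)-\psi(x)+o(1)\sqrt{1+\ell}.
$$

Thus $\ell$ is bounded, and $\psi$ increases at unit rate along every limit of orbits in $B\setminus\{b\}$. Since $\psi$ is 1-Lipschitz, these limits are straight.

Each $x\in B\setminus\{b\}$ therefore lies on a segment with ends in $\partial B\cup\{b\}$, at which $\psi$ takes different values. One end must be $b$ and the other must lie on the edge, so

$$
|x-b|+1-|x|\le|\psi(b)|\le1-|b| .
$$

If $b\ne0$, the choice $x=0$ is a contradiction. Hence $b=0$ and $|\psi(0)|=1$, and the limit orbits are radii with a common orientation. The flux through every radius tends to the same value $\pm1$, that is, $\int_0^1v\cdot e_\theta\,dr\to\pm1$ uniformly in $\theta$. Since $|v|\le1$, this gives $\|m\mp e_\theta\|\to0$.

To find the winding number, let $\Phi_t$ be the flow of $v^\perp$. On $|x|=\frac12$, the field $(\Phi_t(x)-x)/t$ never vanishes for $0<t\le\frac14$, since a closed orbit would have to enclose a zero of $v$. It deforms $v^\perp$ into a field uniformly near $\pm e_r$. So the winding number is $+1$, and $\omega\to\pi\delta_0$.

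*Part (b): out-of-plane core.* Suppose that $\max|s_i|\le s<1/\sqrt2$ along a subsequence. Choose $\frac12<\kappa^2<1-s^2$ and put $v=u/\max(|u|,\kappa)$. Then $|v|<1$ only near bonds whose spins differ by at least a fixed amount. This region has area $O(X/R^2)$.

By Eq. (12) and Lemma 2, $X/2\le(\frac\pi2+o(1))\ln R$. For $\epsilon=(\ln R)/R$ we get

$$
E_\epsilon(v)\le\frac{X}{2\kappa^2}+o(1)\le(\pi-c)\ln R .
$$

Lemma 3 then shows that the vorticity of $v$ tends to zero. But $v$ is close to $u$ by Eq. (16), which contradicts $\omega\to\pi\delta_0$. ∎

### G. Proof of Theorem 2

*Part (a).* Both sites of a discarded pair lie within $(1-f)L$ of the edge, and their directions are within an angle $C\sqrt{1-f}$ of being opposite. There are $O(R^4(1-f+1/R)^{5/2})$ such pairs, each with $|T_{ij}|\le CR^{-3}$. The change in $\mathcal E$ is thus $O(\lambda(1-f+1/R)^{5/2})=o(\ln L)$. The proof of Theorem 1 used minimality only through Eq. (12), which allows such an error.

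*Part (b).* Let $T(h)=(I-3\hat h\otimes\hat h)/|h|^3$. For $X\le C(\ln L)^{3/2}$, a Riemann sum shows that the truncated energy is

$$
\mathcal E+\lambda[P(m)+o(1)],\qquad P(m)=-\frac1{2\pi}\iint_{|x-y|>2f}m(x)\cdot T(x-y)m(y).
$$

The bound on $X$ holds for ground states, because truncation changes $\mathcal E$ by $O(\lambda)$. The form $P$ is continuous in $L^2$.

The in-plane block of $T$ is $-\mathrm{Hess}\,|h|^{-1}$. For a field $m=\chi(r)e_\theta$, which has no charge, integration by parts leaves only the circle $|y-x|=2f$:

$$
P(\chi e_\theta)=\frac1{2\pi(2f)^4}\int_Bdx\int_{y\in B,\ |y-x|=2f}\chi(|x|)\chi(|y|)\frac{(x\wedge y)^2}{|x||y|}\,ds(y).
$$

The weight is nonnegative. Take $\chi=1$ for $r<f$ and $\chi=-1$ for $r>f$. Pairs with $|x|<f<|y|<1$ and $|x-y|=2f$ have positive weight, so

$$
\Delta:=P(e_\theta)-P(\chi e_\theta)>0.\tag{19}
$$

This reversal can be realized with a cheap circular wall. In the first trial state of Sec. III C, replace $e_\theta$ by $\cos g\,e_\theta-\sin g\,e_r$, where

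$$
g=\frac\pi2\big[1+\mathrm{sgn}(r-f)(1-y)\big],\qquad y=\frac{\ln(\ell/|r-f|)}{\ln(1/\ell)}\ \text{ clipped to }[0,1].
$$

Only $\sin g\,e_r$ carries charge. Extend it to the half space by taking $\sin g$ to depend on the distance from the circle $r=f$. This gives $N\le C/\ln(1/\ell)$. For fixed $\ell$, the wall adds only $O(1)$ to $X$. Choosing $\ell$ small, we obtain a state with truncated energy at most

$$
\tfrac\pi2\ln L+\lambda\big[P(e_\theta)-\tfrac12\Delta\big]+o(\ln L).\tag{20}
$$

Suppose now that a sequence of ground states has both properties in Theorem 2(b). Then $\mathcal E\ge(\frac\pi2-o(1))\ln L$. Indeed, either $\mathcal E>\pi\ln L$, or Eq. (17) applies with $Q\ge1$.

If $\lambda/\ln L\to0$ along a subsequence, the second trial state has truncated energy $o(\ln L)$, because $W(\lambda)\le W(\ln R)=o(\ln L)$. This contradicts minimality, so $\lambda\ge c\ln L$. The truncated energy of the ground states is then at least $\frac\pi2\ln L+\lambda P(e_\theta)-o(\lambda)$, which exceeds (20). ∎

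## IV. CONCLUSION

In large dots a vortex forms when its exchange energy, $\frac\pi2JK\ln L$, falls below the cost of the cheapest vortex-free pattern. The transition is sharp, and the lattice enters only through $q/\rho$. Equation (6) thus replaces the separately fitted lines of Ref. 1 by one curve, which has no plateau. The core leaves the plane on every lattice considered. The line can be reproduced only with a nearly complete dipolar sum, since a cut-off at a fixed fraction of the diameter makes a reversed outer ring cheaper than the circular vortex.

The ratios in Table I are exact limits. The common prefactor in Eq. (7) is determined only within a factor of two, and we have not proved that it converges. The results are asymptotic and do not test the accuracy of the fit for $L\le90$. They concern zero temperature and the window (2), so they do not cover the in-plane vortex at couplings $D$ comparable to $J$.

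## REFERENCES

1. J. C. S. Rocha, P. Z. Coura, S. A. Leonel, R. A. Dias, and B. V. Costa, "Diagram for vortex formation in quasi-two-dimensional magnetic dots," arXiv:1010.4534.
2. R. Höllinger, A. Killinger, and U. Krey, arXiv:cond-mat/0204541.
3. J.-G. Caputo, Yu. Gaididei, V. P. Kravchuk, F. G. Mertens, and D. D. Sheka, arXiv:0705.1555.
4. A. Müller, M. Bischoff, and M.-A. Keip, arXiv:2302.02793.
5. P. Landeros *et al.*, "Scaling relations for magnetic nanoparticles," arXiv:1106.3382.
6. S. Fazekas, J. Kertész, and D. E. Wolf, arXiv:cond-mat/0311462.
7. R. V. Kohn and V. V. Slastikov, Arch. Ration. Mech. Anal. **178**, 227 (2005).
8. A. DeSimone, H. Knüpfer, and F. Otto, Calc. Var. Partial Differ. Equ. **27**, 233 (2006).
9. R. Ignat and F. Otto, J. Eur. Math. Soc. **10**, 909 (2008).
10. R. Ignat and H. Knüpfer, Commun. Pure Appl. Math. **63**, 1677 (2010).
11. R. Ignat and F. Otto, Ann. Inst. H. Poincaré Anal. Non Linéaire **28**, 247 (2011).
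12. E. Sandier and S. Serfaty, *Vortices in the Magnetic Ginzburg–Landau Model* (Birkhäuser, Boston, 2007).
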